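\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Aff}{{\mathbf{Aff}}}
\newcommand{\ds}{{/\kern-3pt/}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Map}{Map}
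\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Motivic classification of equivariant vector bundles]{Motivic classification of equivariant vector bundles on affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linearly reductive group scheme, equivariant vector bundles, motivic homotopy theory, Nisnevich excision}
\subjclass[2020]{Primary 14F42; Secondary 13C10, 14L30}

\begin{abstract}
Let $G$ be a linearly reductive group scheme with the resolution property over a noetherian ring. We prove the equivariant version of Morel's classification theorem: motivic homotopy classes of maps from an affine $G$-scheme to the infinite Grassmannian are the same as concordance classes of equivariant vector bundles. The group may be non-abelian and the scheme may be singular.

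The proof uses no case of the Bass--Quillen conjecture. We show instead that, for every module-finite algebra, the singular construction of its functor of idempotents satisfies affine Nisnevich excision.
\end{abstract}

\maketitle

\section{Introduction}
This paper answers a question about the homotopy classification of equivariant vector bundles on affine schemes. In the non-equivariant theory, the classification is deduced from the homotopy invariance of vector bundles. That invariance fails for non-abelian groups and for singular schemes. We show that the classification survives in both situations.

\subsection{Equivariant classification problem}
Morel \cite[Theorem~8.1]{Morel} proved that vector bundles of rank $n\neq 2$ on a smooth affine scheme $X$ over a perfect field correspond to motivic homotopy classes of maps $X\to \Gr_n$. Schlichting \cite{Sch} simplified the proof and included rank two. Asok, Hoyois and Wendt \cite{AHW} extended the theorem to base rings which are regular over a Dedekind domain with perfect residue fields. The restrictions in this last result come entirely from its use of the known cases of the Bass--Quillen conjecture, due to Lindel \cite{Lindel} and Popescu.

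Krishna and Ravi \cite{KR} proved an equivariant Bass--Quillen theorem for diagonalizable groups acting on affine toric schemes. They proposed it as a step towards the following problem, which they left open.

\begin{ques}\label{ques:main}
Are equivariant vector bundles on a smooth affine $G$-scheme classified by maps to a classifying space in the equivariant motivic homotopy category?
\end{ques}

For non-abelian groups, the route through the Bass--Quillen conjecture is closed. Knop \cite{Knop} found non-trivial equivariant bundles on representations of all connected non-abelian complex reductive groups, and Masuda and Petrie \cite{MP} found such bundles for certain finite groups.

These examples also show what form an answer must take. Call two $G$-vector bundles on $X$ {\sl concordant} if they are the restrictions to $X\times\{0\}$ and $X\times\{1\}$ of a $G$-vector bundle on $X\times\A^1$, where $G$ acts trivially on $\A^1$. No homotopy invariant theory can separate concordant bundles, and every bundle on a representation is concordant to a trivial one. The most one can ask for is therefore a classification up to concordance.

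Let $R$ be a noetherian ring and let $G$ be a flat affine group scheme of finite type over $R$. We assume that $G$ is linearly reductive and has the resolution property (see \S~\ref{sec:setup}). This covers diagonalizable groups and finite groups of invertible order over any $R$, and all reductive groups over a field of characteristic zero. Let $S$ be an affine $G$-scheme of finite type over $R$, and let $\sH^G(S)$ be the equivariant motivic homotopy category of Hoyois \cite{Hoy}. For a finite group acting trivially on a finite-dimensional base, it agrees with the category of Heller, Krishna and {\O}stv{\ae}r \cite{HKO}.

Let $\Vect^G_n$ denote the stack of $G$-vector bundles of rank $n$. Let $\Gr_n(W)$ be the Grassmannian of a representation $W$, and let $\Gr^G_n$ be the union of these Grassmannians. For a presheaf $P$, set $\Sing P(X)=|P(X\times\Delta^\bullet)|$, where $\Delta^\bullet$ denotes the algebraic simplices. Our main result is the following.

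\begin{thm}\label{thm:main}
Let $X$ be an affine $G$-scheme which is smooth over $S$, and let $n\ge 0$.
\begin{enumerate}
\item Concordance is an equivalence relation, and there is a natural bijection
\[
\frac{\{\text{$G$-vector bundles of rank $n$ on $X$}\}}{\text{concordance}}\ \xrightarrow{\ \simeq\ }\ [X,\Gr^G_n]_{\sH^G(S)}.
\]
\item If $P$ is any of $\Vect^G_n$, $\Gr^G_n$ and $\Gr_n(W)$, then the canonical map $\Sing P(X)\to\Map_{\sH^G(S)}(X,P)$ is a weak equivalence.
\end{enumerate}
\end{thm}

No regularity is assumed of $R$ or $S$, and one may take $X=S$. So the theorem applies to every affine $G$-scheme of finite type. For the trivial group, it removes the hypotheses on the base from \cite{AHW} in the following sense.

\begin{cor}\label{cor:trivial}
Let $X$ be a smooth affine scheme over an arbitrary noetherian ring. Then $[X,\Gr_n]_{\A^1}$ is the set of concordance classes of vector bundles of rank $n$ on $X$. In particular, every motivic map $X\to\Gr_n$ classifies an algebraic vector bundle.
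\end{cor}

Where the Bass--Quillen conjecture is known, concordant bundles are isomorphic and one recovers the theorems quoted above.

\subsection{Excision without homotopy invariance}
Theorem~\ref{thm:main} comes from a result in which no group appears. Let $C$ be a noetherian ring and let $\Lambda$ be an associative $C$-algebra which is finite as a $C$-module. For a commutative $C$-algebra $B$, let $F(B)$ be the set of idempotents of $\Lambda\otimes_CB$.

\begin{thm}\label{thm:excision}
Let $C\to D$ be \'etale, and let $f\in C$ be such that $C/f\simeq D/f$. Then the following square is homotopy cartesian:
\[
\begin{CD}
\Sing F(C) @>>> \Sing F(D)\\
@VVV @VVV\\
\Sing F(C_f) @>>> \Sing F(D_f).
\end{CD}
\]
\end{thm}

On smooth manifolds, the analogous singular construction takes every sheaf to a sheaf \cite{BBP}. There is no such formal principle in algebraic geometry. Balwe and Sawant \cite{BS} showed that the singular construction of an anisotropic simply connected simple group is not $\A^1$-local. The closest antecedent of Theorem~\ref{thm:excision} is a stable one, namely van der Kallen's \'etale descent for $NK$-groups \cite{vdK}. Its proof uses transfers, which are not available for bundles of a fixed rank.

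\vskip .3cm

{\sl Brief outline of the proofs:}
Section~\ref{sec:idem} treats the Zariski topology. It rests on Quillen's dilation and patching arguments \cite{Quillen}. The main work is in \S~\ref{sec:etale}, where we show that a homotopy of idempotents over an \'etale $C$-algebra, starting at a point defined over $C$, is pulled back from an affine space over $C$. As a substitute for the transfer, we construct an idempotent on the affine line with prescribed poles along a finite divisor. The use of a divisor which splits an \'etale extension is borrowed from work on the Grothendieck--Serre conjecture (see \cite{FP}).

In \S~\ref{sec:excision}, we deduce Theorem~\ref{thm:excision} by approximation and gluing, on the pattern of the Oka principle \cite{Gromov}. In \S~\ref{sec:equiv}, we apply it to algebras of equivariant endomorphisms. Luna's fundamental lemma and Jouanolou's trick then give Theorem~\ref{thm:main} in \S~\ref{sec:main}.

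\section{Idempotents and their homotopies}\label{sec:idem}
We fix $C$, $\Lambda$ and $F$ as above. Rings other than $\Lambda$ and those derived from it are commutative. We write $V_B=V\otimes_CB$ for a $C$-module $V$, and we often use one letter for an element and its images. If $C'$ is a noetherian $C$-algebra, the restriction of $F$ to $C'$-algebras is the functor attached to $\Lambda_{C'}$. So we may change the base ring freely.

A {\sl homotopy} over $B$ is an element $H\in F(B[t])$. It starts at $H(0)$ and ends at $H(1)$. The letter $y$ stands for a finite set of variables.

\subsection{Dilation and conjugation}
The first lemma is a form of \cite[Lemma~1]{Quillen}.

\begin{lem}\label{lem:dilate}
Let $B$ be a $C$-algebra and let $h\in B$.
\begin{enumerate}
\item Let $V$ be a $B$-module. If $\phi\in V[y]$ vanishes at $y=0$ and vanishes in $V_h[y]$, then $\phi(h^ky)=0$ for $k\gg0$.
\item Let $e\in F(B)$ and $H\in F(B_h[y])$, with $H(0)=e$. For $k\gg0$, the element $H(h^ky)$ lifts to some $H'\in F(B[y])$ with $H'(0)=e$.
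\item In (2), suppose that $\ov H\in F((B/I)[y])$ has $\ov H(0)=e$ and agrees with $H$ over $(B/I)_h$. Then we can arrange that $H'\equiv\ov H(h^ky)$ modulo $I$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. For (2) and (3), a first dilation clears the denominators and gives a lift $H'\in\Lambda_B[y]$ with constant term $e$. Now apply (1) to $H'^2-H'$ and to $H'-\ov H(h^ky)$.
\end{proof}

For idempotents $e$ and $e'$, set
\begin{equation}\label{eqn:u}
u(e',e)=e'e+(1-e')(1-e)=1+(2e'-1)(e-e').
\end{equation}
It satisfies $u(e',e)\,e=e'\,u(e',e)$. Given $e\in F(B)$, put $\fn=e\Lambda_B(1-e)\oplus(1-e)\Lambda_Be$. For $\xi=(a,b)\in\fn$, define the idempotent
\begin{equation}\label{eqn:sigma}
\sigma(\xi)=(1+b)(1-a)\,e\,(1+a)(1-b)=e+\sigma_1(\xi)+\sigma_2(\xi)+\sigma_3(\xi).
\end{equation}
Here $\sigma_1=a+b$, $\sigma_2=ba-ab$ and $\sigma_3=-bab$.

\begin{lem}\label{lem:near}
Let $I\subset B$ be an ideal.
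\begin{enumerate}
\item Every element of $1+I\Lambda_B$ is invertible over $B_\delta$ for some $\delta\in1+I$.
\item If $e,e'\in F(B)$ agree modulo $I$, then there is $\delta\in 1+I$ such that, over $B_\delta$, we have $e'=ueu^{-1}$ with $u\equiv1$ modulo $I$, and $e'=\sigma(\xi)$ with $\xi\in I\fn_\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
If $u\in 1+I\Lambda_B$, Nakayama's lemma shows that an element of $1+I$ kills the finite $B$-modules $\Lambda_B/u\Lambda_B$ and $\Lambda_B/\Lambda_Bu$. This proves (1).

For (2), take $u=u(e',e)$. By (1), we may assume that $u$ is invertible and that $eue$ is invertible in $e\Lambda_Be$. Block elimination gives $u=(1+b)(1-a)l$, where $(a,b)\in I\fn$ and $l$ commutes with $e$. Hence $e'=\sigma(a,b)$.
\end{proof}

\begin{lem}\label{lem:start}
Let $H$ be a homotopy over $B/I$, and let $e\in F(B)$ lift $H(0)$. If $H$ lifts to $F(B_\delta[t])$ for some $\delta\in1+I$, then it lifts to a homotopy over $B$ which starts at $e$.
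\end{lem}
\begin{proof}
By Lemma~\ref{lem:near}, we can change $\delta$ and conjugate the given lift so that it starts at $e$. Now apply Lemma~\ref{lem:dilate}(2) with $h=\delta$. The dilation has no effect modulo $I$.
\end{proof}

\begin{cor}\label{cor:trans}
Homotopy is an equivalence relation on $F(B)$.
\end{cor}
\begin{proof}
Suppose that $H_1(1)=H_2(0)$. Lemma~\ref{lem:start}, applied to $B[s]$ and $I=(s-1)$, gives $H\in F(B[s,t])$ with $H(s,0)=H_1(s)$ and $H(1,t)=H_2(t)$. Then $H(t,t)$ joins $H_1(0)$ to $H_2(1)$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $a\in B$. If $e\in F(B_a)$ and $e'\in F(B_{a-1})$ are homotopic over $B_{a(a-1)}$, then the image of $e$ in $F(B/(a-1))$ lifts to $F(B)$.
\end{lem}
\begin{proof}
Let $H$ be a homotopy from $e'$ to $e$. For large $k$, Lemma~\ref{lem:dilate} lifts $H(a^kt)$ to a homotopy $H'$ over $B_{a-1}$. It also lifts $H(1-(a-1)^kt)$ to a homotopy $H''$ over $B_a$ which starts at $e$. Choose $\lambda,\mu\in B$ with $\lambda a^k+\mu(a-1)^{k+1}=1$. Then $H'(\lambda)$ and $H''(\mu(a-1))$ agree over $B_{a(a-1)}$, and they glue to the required lift.
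\end{proof}

\subsection{Homotopies over a field}
For $e\in F(C)$, let $\El(B)\subset\Lambda_B^\times$ be the group generated by $1+e\Lambda_B(1-e)$ and $1+(1-e)\Lambda_Be$. Each of its elements is the image of an element of some $\El(C[y])$ under a map $C[y]\to B$. In particular, $\El$ preserves surjections.

\begin{lem}\label{lem:field}
Let $\kappa$ be a field over $C$, and let $H$ be a homotopy over $\kappa$ which starts at $e$. Then $H=\gamma e\gamma^{-1}$ for some $\gamma\in\El(\kappa[t])$.
\end{lem}
\begin{proof}
Suppose first that $\Lambda_\kappa=M_m(\Gamma)$ for a division ring $\Gamma$. We may take $e$ to be diagonal. As $\Gamma[t]$ is left and right euclidean, the image and kernel of $H$ are free. Hence $H$ is conjugate to $e$ by a product of elementary and diagonal matrices. Each of these lies in $\El(\kappa[t])$ or centralizes $e$, and the centralizer of $e$ normalizes $\El(\kappa[t])$. This proves the lemma for semisimple $\Lambda_\kappa$.

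In general, we apply this to the semisimple quotient of $\Lambda_\kappa$ and lift $\gamma$. We may then assume that $H\equiv e$ modulo a nilpotent ideal. The proof of Lemma~\ref{lem:near}(2) now gives $H=\sigma(\xi)$, which has the required form.
\end{proof}

\subsection{Polynomial idempotents}
\begin{defn}
An element of $F(B)$ is {\sl polynomial over $C$} if it is the image of an element of some $F(C[y])$ under a map of $C$-algebras $C[y]\to B$.
\end{defn}

Such an element lifts along every surjection of $C$-algebras onto $B$. The property is preserved by maps of $C$-algebras, by change of the base ring, and by conjugation by $\El(B)$. For homotopies, it is local in the following sense.

\begin{lem}\label{lem:local}
Let $D$ be a finitely generated $C$-algebra, and let $H$ be a homotopy over $D$ such that $H(0)$ is polynomial over $C$. Then $H$ is polynomial over $C$ in each of the following cases.
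\begin{enumerate}
\item Some $a\in C$ is invertible in $D$, and $H$ is polynomial over $C_a$.
\item We have $(h_1,\dots,h_r)=D$, and the image of $H$ in each $F(D_{h_i}[t])$ is polynomial over $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $D=B/I$, where $B$ is a polynomial ring over $C$. Then $H(0)$ lifts to $F(B)$, and it suffices to lift $H$ to $F(B[t])$. In case (1), $a$ is invertible in $B_\delta$ for some $\delta\in1+I$. So $H$ lifts to $F(B_\delta[t])$, and Lemma~\ref{lem:start} applies.

In case (2), lift the $h_i$ to $B$. We find inductively integers $k_i$ such that $H(\tau_i)$ lifts to $F(B[t_1,\dots,t_i])$, where $\tau_i=\sum_{j\le i}h_j^{k_j}t_j$. Suppose that $e'\in F(B')$ lifts $H(\tau_{i-1})$, where $B'=B[t_1,\dots,t_{i-1}]$. Over $(B'/IB')_{h_i}$, the homotopy $H(\tau_{i-1}+t_i)$ is polynomial. By Lemma~\ref{lem:start}, it lifts to a homotopy over $B'_{h_i}$ which starts at $e'$. Lemma~\ref{lem:dilate}(3) completes the inductive step.

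Finally, choose $\lambda_i\in B$ with $\sum\lambda_ih_i^{k_i}\equiv1$ modulo $I$, and put $t_i=\lambda_it$.
\end{proof}

\section{Homotopies over \'etale algebras}\label{sec:etale}
This section is devoted to the following result.

\begin{thm}\label{thm:etale}
Let $D$ be an \'etale $C$-algebra and let $H\in F(D[t])$. If $H(0)$ is polynomial over $C$, then so is $H$.
\end{thm}

\subsection{Reduction to a local problem}
Write $H(0)=\Phi(d)$ with $\Phi\in F(C[y])$. Over $D[y]$, the idempotents $H(0)$ and $\Phi$ agree modulo $I=(y-d)$. By Lemma~\ref{lem:near}, there is a conjugate of $H$ over some $D[y]_\delta$, with $\delta\in 1+I$, which starts at $\Phi$ and reduces to $H$ modulo $I$. If this conjugate is polynomial over $C[y]$, then $H$ is polynomial over $C$. Replacing $C\to D$ by $C[y]\to D[y]_\delta$, we may therefore assume that
\[
H(0)=e\in F(C).
\]

Call $\fq\in\Spec(D)$ {\sl good} if $H$ is polynomial over $C$ on a principal neighborhood of $\fq$. By Lemma~\ref{lem:local}(2), we must show that every prime is good. Suppose not, and choose a prime $\fq$ which is not good and for which $\fp=\fq\cap C$ is minimal. Since $F$ commutes with filtered colimits, Lemma~\ref{lem:local}(1) shows that $\fq$ is still not good after base change to $C_\fp$.

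We may thus assume that $(C,\fm)$ is local, that $\fq$ lies over $\fm$, and that all primes not lying over $\fm$ are good. We shall show that $\fq$ is good. In doing so, we are free to shrink $\Spec(D)$ around $\fq$.

First shrink so that $D/\fm D$ is a field. By Lemma~\ref{lem:field}, we have $H\equiv\gamma e\gamma^{-1}$ modulo $\fm$ for some $\gamma\in\El(D[t])$. Replacing $\gamma$ by $\gamma\,\gamma(0)^{-1}$, we get $\gamma(0)=1$. We replace $H$ by $\gamma^{-1}H\gamma$, so that $H\equiv e$ modulo $t\fm D[t]$. Let $\fn\subset\Lambda$ and $\sigma$ be attached to $e$. Lemma~\ref{lem:near} gives
\[
H=\sigma(tp/q)\ \text{ over } D[t]_q,\qquad p\in\fn_D[t],\quad q\in1+t\fm D[t].
\]

After shrinking again, $D$ is standard \'etale. That is, $D=\ov D_{h(x)}$, where $\ov D=C[z]/(g)$, the polynomial $g$ is monic, $x$ is the class of $z$, $h\in C[z]$, and $g'(x)$ is a unit in $D$. Translating $z$ and shrinking, we may assume that $x$ is a unit in $D$. We replace $g$ by $zg$, and then multiply $h$ by $zg'$. This does not change $D$, and now
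\begin{equation}\label{eqn:gh}
g(0)=h(0)=0,\qquad g'\mid h.
\end{equation}

Let $f_1,\dots,f_m$ generate $\fm$, and set $J=C[u_1,\dots,u_m]/(\sum u_if_i-1)$. The image of $\Spec(D\otimes_CJ)$ in $\Spec(D)$ consists of good primes. By Lemma~\ref{lem:local}(2), the base change of $H$ to $J$ is polynomial over $J$. By Lemma~\ref{lem:start}, it lifts to a homotopy $\Psi$ over $J[z]_h$ which starts at $e$.

As $h(x)$ is a unit in $D$, we may multiply $t$ by any power of $h$. Lemma~\ref{lem:dilate} then lets us assume that all of these data, and the identities between them, are defined without inverting $h$. (For the identity $H=\sigma(tp/q)$, multiply by $q^3$ and use part (1) of that lemma.) We arrive at the following situation:
\begin{equation}\label{eqn:data}
\begin{gathered}
H=e+tK(t)\in F(\ov D[t]),\\
H=\sigma(t\eta),\qquad \eta=p/q,\qquad p\in\fn_{\ov D}[t],\qquad q\in1+t\fm\ov D[t],\\
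\Psi\in F(J[z,t]),\qquad\Psi(z,0)=e,\qquad\Psi(x,t)=H(t).
\end{gathered}
\end{equation}

\subsection{A cut-off element}
Fix $n\ge2$ which bounds the degrees of $H$, $tp$ and $q$ in $t$, and the degrees of $\Psi$ in $z$ and in $t$. Set
\[
M=(n+1)^2,\qquad \ell=(n+1)^3,\qquad c=2\ell,\qquad k=c(n+1)+1.
\]
Let $s$ be a new variable. In $\ov D[s,z]$, define
\[
w=z-x,\qquad b=s\,h(x)^k,\qquad q^*=w^nq(b/w),\qquad\theta=(wq^*)^M.
\]
Then $\theta$ is monic in $z$, and $\theta\equiv w^\ell$ modulo $b\fm$.

Let $\wt C$ be the splitting algebra of $g$, so that $g=\prod_i(z-x_i)$ over $\wt C$. It is finite and faithfully flat over $C$, and also over $\ov D$ through $x\mapsto x_1$. For an element $\alpha$ of any base change of $\ov D$, we write $\alpha_i$ for its image under $x\mapsto x_i$. The trace and norm of $\ov D$ over $C$ are $\Tr(\alpha)=\sum\alpha_i$ and $\Nm(\alpha)=\prod\alpha_i$. The adjugate $\theta^\#\in\ov D[s,z]$ of $\theta$ satisfies $\theta^\#_i=\prod_{j\ne i}\theta_j$.

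\begin{lem}\label{lem:cutoff}
There is $Q\in1+s\fm[s]$ such that $Q\,h(x)^c\in(\theta,\theta^\#)$.
\end{lem}
\begin{proof}
Fix $j\neq1$, and put $\pi=x_1-x_j=w_j-w_1$. By \eqref{eqn:gh}, $\pi$ divides $h(x_1)$ and $h(x_j)$. The ring $T=\wt C[s,z]/(\theta_1,\theta_j)$ is finite over $C[s]$. In it, $w_1^\ell$ and $w_j^\ell$ lie in $s\fm\pi^kT$. Since $\pi^c\in(w_1^\ell,w_j^\ell)$ and $k\ge c$, we get $\pi^cT=s\fm\,\pi^cT$. By Nakayama's lemma, an element of $1+s\fm[s]$ kills $\pi^cT$.

Taking the product over $j$, we find $Q$ with $Q\,g'(x_1)^c\in(\theta_1,\theta_1^\#)$. The lemma follows from faithful flatness and the relation $g'\mid h$.
\end{proof}

For the rest of this section, put $B=C[s,z]_Q$. By Lemma~\ref{lem:cutoff}, there is $\epsilon\in\ov D\otimes_CB$ such that
\begin{equation}\label{eqn:eps}
\epsilon\equiv h(x)^c\pmod\theta,\qquad\epsilon\equiv0\pmod{\theta^\#}.
\end{equation}
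Set $\nu=\Nm(wq^*)=g\Nm(q^*)$. It is monic in $z$, and so it is a non-zero-divisor on $V_B$ for every $C$-module $V$. The next lemma says that, after multiplication by $\epsilon$, the trace commutes with polynomial maps up to a regular error. Tensor products are over $C$.

\begin{lem}\label{lem:trace}
Let $C'$ be $C$ or $J$, and let $V$ be a $C'$-module. Let $P=e+P_1+\dots+P_r$ with $r\le n(n+1)$, where $P_j(v)=\beta_j(v,\dots,v)$ for a $C'$-multilinear map $\beta_j:V^j\to\Lambda_{C'}$. For every $v\in\nu^{-1}(V\otimes\ov D\otimes B)$, we have
\[
P(\Tr(\epsilon v))-e-\Tr\Big(\epsilon\sum_jh(x)^{c(j-1)}P_j(v)\Big)\ \in\ g^{n+1}\Lambda_{C'\otimes B}.
\]
\end{lem}
\begin{proof}
It suffices to check this after tensoring with $\wt C$. We have $\prod\theta_i=\nu^M$. So \eqref{eqn:eps} gives $\epsilon_i\epsilon_{i'}\equiv0$ for $i\ne i'$, and $\epsilon_i^2\equiv h(x_i)^c\epsilon_i$, modulo $\nu^M$. Expanding by multilinearity, we obtain
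\[
P_j\Big(\sum_i\epsilon_iv_i\Big)-\sum_i\epsilon_i\,h(x_i)^{c(j-1)}P_j(v_i)\ \in\ \nu^{M-j}\Lambda_{\wt C\otimes C'\otimes B}.
\]
Now $g$ divides $\nu$, and $M-j\ge n+1$.
\end{proof}

\subsection{Two idempotents with the same poles}
Put
\[
\omega=\frac{s\,h(x)^{k-c}}{w}\,K(b/w),\qquad\Pi=e+\Tr(\epsilon\omega).
\]
Since $w$ divides $g$ in $\ov D[z]$ and $\deg K\le n-1$, we have $\Pi\in g^{-n}\Lambda_B$. Each of the two descriptions of $H$ in \eqref{eqn:data} yields an idempotent close to $\Pi$.

First apply Lemma~\ref{lem:trace} with $V=\fn$, $P=\sigma$ and
\[
v=\frac{s\,h(x)^{k-c}}{w}\,\eta(b/w)=\frac{s\,h(x)^{k-c}\,w^{n-1}p(b/w)}{q^*}.
\]
By \eqref{eqn:data}, we have $K(t)=\sum_jt^{j-1}\sigma_j(\eta(t))$. Substituting $t=b/w$ gives $\sum_jh(x)^{c(j-1)}\sigma_j(v)=\omega$. Hence the idempotent $\Phi_1=\sigma(\Tr(\epsilon v))$ satisfies
\begin{equation}\label{eqn:Phi1}
\Phi_1-\Pi\in g^{n+1}\Lambda_B.
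\end{equation}
In particular, $\Phi_1\in F(B_g)$ and $g^n\Phi_1\in\Lambda_B$.

Next write $\Psi=e+\sum\psi_{ij}z^it^j$, where $0\le i\le n$ and $1\le j\le n$. Set
\[
\Psi^\natural(y_1,y_2,y_3)=\Psi(y_1/y_2,\,y_2^ny_3)=e+\sum\psi_{ij}\,y_1^iy_2^{nj-i}y_3^j.
\]
This lies in $F(J[y_1,y_2,y_3])$ and equals $e$ when $y_3=0$. The term indexed by $(i,j)$ has degree $(n+1)j$. Apply Lemma~\ref{lem:trace} with $V=J^3$, $P=\Psi^\natural$ and $v=(x,\,1,\,s\,h(x)/w)$. The sum inside the trace is
\[
\sum\psi_{ij}\,x^i\,h(x)^{kj-c}(s/w)^j=\omega.
\]
Write $\Tr(\epsilon v)=(Y_1,Y_2,Y_3)$ and $\Phi_2=\Psi^\natural(Y_1,Y_2,Y_3)$. Then
\begin{equation}\label{eqn:Phi2}
\Phi_2-\Pi\in g^{n+1}\Lambda_{J\otimes B}.
\end{equation}

We shall also need that
\begin{equation}\label{eqn:Y}
Y_1,Y_2\in B,\qquad gY_3\in zB.
\end{equation}
Only the last assertion needs proof. Let $g_1=g/w\in\ov D[z]$. Then $xg_1(0)=-g(0)=0$, and $x$ divides $h(x)$ by \eqref{eqn:gh}. So $gY_3=\Tr(\epsilon\,s\,h(x)g_1)$ vanishes at $z=0$.

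\begin{lem}\label{lem:null}
Let $B^\circ=B_{Q-1}$. Then $\Phi_1$ is homotopic to $e$ over $B^\circ_g$.
\end{lem}
\begin{proof}
We have $B^\circ=C^\circ[z]$, where $C^\circ=C[s]_{Q(Q-1)}$. As $Q-1\in\fm[s]$, the ideal $\fm$ generates the unit ideal of $C^\circ$. We may therefore choose a map of $C$-algebras $J\to C^\circ$, and regard $\Psi^\natural$ and $\Phi_2$ as defined over $C^\circ$ and $B^\circ_g$, respectively.

By \eqref{eqn:u}, \eqref{eqn:Phi1} and \eqref{eqn:Phi2}, the element $u=u(\Phi_1,\Phi_2)$ lies in $1+g\Lambda_{B^\circ}$. So it is invertible over $B^\circ_\delta$ for some $\delta\in1+gB^\circ$. The homotopy
\[
u\,\Psi^\natural(Y_1,Y_2,(1-t)Y_3)\,u^{-1}
\]
is defined over $B^\circ_{g\delta}$ and starts at $\Phi_1$. By Lemma~\ref{lem:dilate}(2), $\Phi_1$ is homotopic over $B^\circ_g$ to an idempotent $\Phi_3$ whose image over $B^\circ_{g\delta}$ is
\begin{equation}\label{eqn:Phi3}
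u\,\Psi^\natural(Y_1,Y_2,(1-\delta^N)Y_3)\,u^{-1}
\end{equation}
for some $N$.

By \eqref{eqn:Y}, we have $(1-\delta^N)Y_3\in zB^\circ$. Hence \eqref{eqn:Phi3} is defined over $B^\circ_\delta$. Since $z$ divides $g$, it reduces to $e$ modulo $z$. As $g$ and $\delta$ are comaximal, it glues with $\Phi_3$ to give $\Phi_4\in F(C^\circ[z])$ with $\Phi_4(0)=e$. Then $\Phi_4(tz)$ is a homotopy from $e$ to $\Phi_4$. We conclude by Corollary~\ref{cor:trans}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:etale}}
Put $a=Q(gt)\in1+gC[z,t]$ and $B^+=C[z,t]_a$. Consider the map of $C[z]$-algebras $B\to B^+$ given by $s\mapsto gt$. It sends $s/w$ to $tg_1$, and so it sends $\Pi$ to
\[
e+\Tr\big(\epsilon\,h(x)^{k-c}\,tg_1\,K(h(x)^ktg_1)\big)\in\Lambda_{B^+}.
\]
By \eqref{eqn:Phi1}, the image $\Phi$ of $\Phi_1$ lies in $F(B^+)$ and is congruent to this element modulo $g$.

We compute the image of $\Phi$ over $B^+/(g)=\ov D[t]$ by passing to $\wt C$ and setting $z=x_1$. There $\theta_1=0$. By \eqref{eqn:eps}, we get $\epsilon_1=h(x_1)^c$ and $\epsilon_i=0$ for $i\ne1$. In the one remaining term of the trace, $g/w$ becomes $g'(x_1)$. Thus
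\begin{equation}\label{eqn:final}
\Phi\bmod g\ =\ H\big(h(x)^kg'(x)\,t\big).
\end{equation}

Since $g$ divides $a-1$, the map $B\to B^+$ extends to $B^\circ_g\to B^+_{a-1}$. By Lemma~\ref{lem:null}, $\Phi$ is homotopic to $e$ over $B^+_{a-1}$. Lemma~\ref{lem:glue} now gives an element of $F(C[z,t])$ which agrees with $\Phi$ modulo $a-1$, and hence modulo $g$. So \eqref{eqn:final} is polynomial over $C$. As $h(x)^kg'(x)$ is a unit in $D$, it follows that $H\in F(D[t])$ is polynomial over $C$. Thus $\fq$ is good, and this contradiction proves the theorem. \qed

\section{Nisnevich excision for idempotents}\label{sec:excision}
\subsection{Two lemmas on the singular construction}
For a functor $P$ from rings to spaces, write $\Sing P=|P(\Z[\Delta^\bullet])|$. For a $C$-algebra $B$, put $F_B(T)=F(B\otimes_\Z T)$, so that $\Sing F_B=\Sing F(B)$. Limits and colimits of spaces are taken in the homotopical sense.

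Let $K$ be a finite ordered simplicial complex. Let $\Z^K$ be the quotient of its Stanley--Reisner ring by $1-\sum x_v$, where the $x_v$ correspond to the vertices. For every abelian group $V$, we have
\[
V\otimes\Z^K=\Hom(K,V\otimes\Z[\Delta^\bullet]).
\]
Indeed, the Stanley--Reisner module with coefficients in $V$ is, monomial by monomial, the limit of those of the faces of $K$, the empty face included. Reduction modulo $1-\sum x_v$ is exact on non-negatively graded modules, which gives the formula. For a subcomplex $L\subset K$, the map $\Z^K\to\Z^L$ is surjective.

Call a set-valued functor $P$ {\sl polyhedral} if $P(\Z^K)=\Hom(K,P(\Z[\Delta^\bullet]))$ for all $K$. The functors $F_B$ and the affine spaces are polyhedral, and so are fiber products of polyhedral functors. The following criterion is modeled on one of Madsen and Weiss \cite{MW} for sheaves on manifolds.

\begin{lem}\label{lem:criterion}
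Let $P'\subset P$ be polyhedral functors. Suppose that for all $L\subset K$, every element of $P(\Z^K)$ which restricts into $P'(\Z^L)$ can be joined to an element of $P'(\Z^K)$ by a chain of elements of $P(\Z^K[\lambda])$ which restrict into $P'(\Z^L[\lambda])$. Then $\Sing P'\to\Sing P$ is a weak equivalence.
\end{lem}
\begin{proof}
By simplicial approximation, any map $(D^m,S^{m-1})\to(\Sing P,\Sing P')$ is represented by a simplicial map on a triangulation $(K,L)$ of the source. The given chain induces simplicial homotopies of pairs, which deform this map into $\Sing P'$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $P\to P_0$ be a map of space-valued functors. For $\alpha:\A^m_\Z\to P_0$, put $P_\alpha=P\times_{P_0}\A^m_\Z$.
\begin{enumerate}
\item If every $\Sing P_\alpha$ is contractible, then $\Sing P\simeq\Sing P_0$.
\item Suppose that $\Sing P_{\alpha\circ v}\to\Sing P_\alpha$ is a weak equivalence for all $\alpha$ and all points $v\in\A^m(\Z)$. Then $\Sing$ takes every base change of $P\to P_0$ to a homotopy cartesian square.
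\end{enumerate}
\end{lem}
\begin{proof}
Restrict all functors to the category of affine spaces over $\Z$. Then $P_0=\colim_\alpha\A^m_\Z$ and $P=\colim_\alpha P_\alpha$. The functor $\Sing$ preserves colimits, and $\Sing\A^m_\Z$ is contractible. So the map $\Sing P\to\Sing P_0$ is $\colim_\alpha\Sing P_\alpha\to\colim_\alpha\ast$. This proves (1).

In case (2), the diagram $\alpha\mapsto\Sing P_\alpha$ takes all arrows to weak equivalences, by the two-out-of-three property. By descent for spaces \cite[\S~6.1.3]{Lurie}, the homotopy fiber over $\alpha$ is therefore $\Sing P_\alpha$. The hypothesis of (2) is inherited by any base change, and we conclude by comparing homotopy fibers.
\end{proof}

\subsection{The path fibration}
\begin{prop}\label{prop:path}
For a noetherian $C$-algebra $B$, the end point map $F_{B[t]}\to F_B\times F_B$ satisfies the hypothesis of Lemma~\ref{lem:fiber}(2).
\end{prop}
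\begin{proof}
We first show that this map has the homotopy lifting property over $\Z^K$. Put $C'=B\otimes\Z^K$ and $D'=C'[t]/(t^2-t)$. Let $H\in F(C'[t])$, and let $H'\in F(D'[\lambda])$ start at the image of $H$. Then $H'(0)$ is polynomial over $C'$. By Theorem~\ref{thm:etale}, so is $H'$. By Lemma~\ref{lem:start}, $H'$ lifts to a homotopy over $C'[t]$ which starts at $H$.

Now let $(H,\phi)\in P_\alpha(\Z^K)$, where $\phi\in\A^m(\Z^K)$ equals $v$ on $L$. Lift the homotopy $\alpha(\phi+\lambda(v-\phi))$, starting at $H$. The lift ends in $P_{\alpha\circ v}$, and its restriction to $L$ stays there. So Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:excision}}
Let $P(T)$ be the set of triples $(e',H,e'')$, where $e'\in F(C_f\otimes T)$, $e''\in F(D\otimes T)$, and $H$ is a homotopy from $e'$ to $e''$ over $D_f\otimes T$. We have $\Sing F(D_f)\simeq\Sing F(D_f[t])$. So Proposition~\ref{prop:path} identifies $\Sing P$ with the homotopy pullback of the square in the theorem.

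Let $P'\subset P$ consist of the triples in which $H$ is constant. By Nisnevich descent for quasi-coherent sheaves, $P'=F_C$. It remains to verify the hypothesis of Lemma~\ref{lem:criterion} for $P'\subset P$. We tensor all rings with $\Z^K$, and let $I\subset C$ be the ideal defining $L$. We are then given a triple $(e',H,e'')$ in which $H$ is constant modulo $I$.

Consider the subalgebra
\[
\Lambda'=C_f\cdot 1+C_f\cdot e'+I\Lambda_f\ \subset\ \Lambda_f.
\]
It is finite over $C_f$. By flatness, $\Lambda'\otimes_{C_f}D_f[t]$ is a subring of $\Lambda_{D_f}[t]$, and it contains $H$. Let $d=(d_1,\dots,d_N)$ generate the $C_f$-algebra $D_f$. Theorem~\ref{thm:etale} and Lemma~\ref{lem:start}, applied to $\Lambda'$, give an idempotent $\Phi\in\Lambda'[y,t]$ with
\[
\Phi(y,0)=e',\qquad\Phi(d,t)=H(t).
\]
The ring $\Lambda'/I\Lambda_f$ is commutative, and idempotent polynomials over a commutative ring are constant. Hence $\Phi\equiv e'$ modulo $I\Lambda_f$.

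By Lemma~\ref{lem:dilate}, for some $k$ the element $\Phi(d+f^ky,1)$ lifts to $\Phi''\in F(D[y])$, where $\Phi''(0)=e''$ and $\Phi''$ is constant modulo $I$. Since $C/f^j\simeq D/f^j$ for all $j$, we have $D_f=C_f+f^kD$. Choose $a\in C_f^N$ and $b\in D^N$ with $a=d+f^kb$ in $D_f^N$. Consider the two homotopies of triples
\begin{gather*}
\lambda\longmapsto\big(e',\ \Phi(d+\lambda f^kb,\,t),\ \Phi''(\lambda b)\big),\\
\lambda\longmapsto\big(\Phi(a,\lambda),\ \Phi(a,\,\lambda+(1-\lambda)t),\ \Phi''(b)\big).
\end{gather*}
The first starts at $(e',H,e'')$ and ends where the second starts. The second ends in $P'$. Modulo $I$, the middle entries of both are independent of $t$. This proves the theorem. \qed

\section{Equivariant vector bundles and quotients}\label{sec:equiv}
\subsection{The set-up}\label{sec:setup}
Let $R$, $G$ and $S$ be as in the introduction. Linear reductivity means that taking invariants is exact on $R$-$G$-modules. A {\sl representation} is an $R$-$G$-module which is finitely generated and projective over $R$. The resolution property means that every finitely generated $R$-$G$-module is a quotient of a representation.

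Let $\Sm$ be the category of smooth $G$-quasi-projective $S$-schemes, and let $\Aff\subset\Sm$ consist of the affine ones. A {\sl $G$-affine bundle} is an equivariant torsor under a $G$-vector bundle. Following \cite{Hoy}, $\sH^G(S)$ consists of the presheaves of spaces $P$ on $\Sm$ with these two properties.
\begin{enumerate}
\item[(a)] $P$ takes $G$-affine bundles to weak equivalences.
\item[(b)] $P(\emptyset)\simeq\ast$. Moreover, if $V\to Y$ is \'etale and is an isomorphism over an invariant closed subscheme with complement $U$, then $P(Y)\simeq P(U)\times_{P(U\times_YV)}P(V)$.
\end{enumerate}
Any presheaf defines an object of $\sH^G(S)$ by localization. We shall use the equivariant Jouanolou trick \cite[\S~2]{Hoy}: every $Y\in\Sm$ admits a $G$-affine bundle $\wt Y\to Y$ with $\wt Y\in\Aff$.

Let $X\in\Aff$, and put $A=\sO(X)^G$ and $X\ds G=\Spec(A)$. For an $A$-algebra $B$, write $X_B=X\times_{X\ds G}\Spec(B)$. Linear reductivity has the following standard consequences.

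If $N$ is a finitely generated equivariant $\sO(X)$-module, then every $A$-submodule $N'\subset N^G$ equals $(\sO(X)N')^G$. So $A$ is noetherian and $N^G$ is finite over $A$. Invariants commute with flat base change on $A$. Surjections of $G$-vector bundles on $X$ split, and $G$-affine bundles over $X$ have equivariant sections. By the resolution property, every $G$-vector bundle on $X$ is thus a summand of $W_X$ for some representation $W$.

\subsection{Grassmannians and idempotents}
Take the direct sum of countably many copies of one representation from each isomorphism class, and let $W$ run over its finite subsums. Set $\Gr_n^G=\colim_W\Gr_n(W)$. Let $I_n(W)(X)$ be the set of idempotents of rank $n$ in $\End^G(W_X)$, and put $I_n=\colim_WI_n(W)$. Taking images gives maps $I_n\to\Gr^G_n\to\Vect^G_n$. The next lemma is a version of the usual geometric model for classifying spaces (compare \cite[\S~2]{Hoy2}).

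\begin{lem}\label{lem:models}
For $X\in\Aff$, the maps $I_n(W)\to\Gr_n(W)$ and $I_n\to\Gr^G_n\to\Vect^G_n$ induce weak equivalences on $\Sing(-)(X)$.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:fiber}(1). The first map is a $G$-affine bundle. Its pullback to $X\times\A^m$ has a section, onto which it contracts linearly. This settles the first map, and also $I_n\to\Gr^G_n$ by passage to the colimit.

Now consider $I_n\to\Vect^G_n$, and let $\alpha$ correspond to a bundle $E$ on $X\times\A^m$. Then $P_\alpha$ is the filtered union of the functors $P_{\alpha,W}$ over $\A^m$ which classify equivariant maps $i:E\to W$ and $r:W\to E$ with $ri=1$. Given $W$, choose one such pair $(i_0,r_0)$ over $X\times\A^m$ for a subsum $W_0$ disjoint from $W$. The two homotopies
\[
\big((1-\lambda)i+\lambda i_0,\ (1+\lambda)r+\lambda r_0\big),\qquad\big(i_0,\ 2(1-\lambda)r+r_0\big)
\]
join the inclusion $P_{\alpha,W}\to P_{\alpha,W\oplus W_0}$ to a map which factors through $\A^m$. Hence $\Sing P_\alpha$ is contractible.
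\end{proof}

Let $\tau$ be the topology on $\Aff$ defined by the families $\{X_{B_j}\to X\}$, where $\{\Spec(B_j)\to X\ds G\}$ is a finite Nisnevich cover. These families form a pretopology.

\begin{prop}\label{prop:sheaf}
If $P$ is $\Vect^G_n$, $\Gr^G_n$ or $\Gr_n(W)$, then $\Sing P$ is a $\tau$-sheaf on $\Aff$.
\end{prop}
\begin{proof}
Fix $X\in\Aff$, and put $A=\sO(X)^G$. It suffices to show that $B\mapsto\Sing P(X_B)$ satisfies Nisnevich descent on smooth $A$-algebras. By \cite[Proposition~2.3.2 and \S~3]{AHW}, this holds provided that the zero ring goes to a point, and that every square $(C,C_f,D,D_f)$ as in Theorem~\ref{thm:excision} goes to a homotopy cartesian square. These conditions pass to filtered colimits. By Lemma~\ref{lem:models}, it is enough to check them for $P=I_n(W)$. The first is clear.

Take $\Lambda=\End^G(W_X)$, which is a finite $A$-algebra. Then $\Sing I_n(W)(X_B)$ is the union of those components of $\Sing F(B)$ on which the rank is $n$. An idempotent over $C$ has rank $n$ exactly when it has rank $n$ over both $C_f$ and $D$. So the second condition follows from Theorem~\ref{thm:excision}.
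\end{proof}

\subsection{Descent to the quotient}
We use Luna's fundamental lemma in the following form (\cite[Theorem~3.14]{AHR}; see also \cite[Theorem~6.10]{Alper}). Let $V\to X$ be an \'etale map in $\Aff$. Let $v$ be a point of $[V/G]$ at which this map induces an isomorphism of stabilizers. Suppose that $v$ and its image are closed in their fibers over $V\ds G$ and $X\ds G$, respectively. Then the image of $v$ in $V\ds G$ has an open neighborhood $N$ which is \'etale over $X\ds G$ and satisfies $V\times_{V\ds G}N\simeq X\times_{X\ds G}N$.

\begin{lem}\label{lem:Luna}
Let $X\in\Aff$, and let $V\to X$ be an \'etale map in $\Sm$ which is an isomorphism over an invariant closed subscheme $Z$. Then $X$ has a $\tau$-cover each of whose members factors equivariantly through $V$ or through $X\setminus Z$.
\end{lem}
\begin{proof}
Being \'etale and separated over $X$, the scheme $V$ is open in $\ov V=\Spec\sO(V)$. The copy of $Z$ in $V$ is closed in $\ov V$. The complement $\ov V\setminus V$ carries an invariant closed subscheme structure \cite[Lemma~2.1]{Hoy}. By linear reductivity, there is an invariant function on $\ov V$ which is $1$ on $Z$ and vanishes on $\ov V\setminus V$. Inverting it, we may assume that $V$ is affine.

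Now $Z\ds G$ is a closed subscheme of both $V\ds G$ and $X\ds G$. Each of its points is the image of a point of $[Z/G]$ which is closed in its fiber, and Luna's lemma applies at such a point. So each point of $Z\ds G$ has an affine \'etale neighborhood $\Spec(B)\to X\ds G$, with trivial residue field extension, such that $X_B\to X$ factors through $V$. These neighborhoods, together with the affine opens disjoint from $Z\ds G$, form a Nisnevich cover of $X\ds G$. It has a finite subcover because $X\ds G$ is noetherian.
\end{proof}

\section{The classification theorem}\label{sec:main}
\subsection{Proof of Theorem~\ref{thm:main}}
Let $P$ be one of the presheaves in (2). Let $i^*$ denote restriction of presheaves from $\Sm$ to $\Aff$, with left and right adjoints $i_!$ and $i_*$. Put $\sP=i^*\Sing P$. Then $i_*\sP(Y)=\Map(i^*Y,\sP)$, and $i_*\sP$ agrees with $\Sing P$ on $\Aff$. To prove (2), we show that $i_*\sP$ is the motivic localization of $P$.

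{\sl Property} (a). Let $Y'\to Y$ be a $G$-affine bundle. The map $i^*Y'\to i^*Y$ is the colimit of its base changes to the objects $X\in\Aff$ over $Y$. Each of these has a section, so it is the projection of a $G$-vector bundle and hence an $\A^1$-homotopy equivalence. As $\sP$ is $\A^1$-invariant, we get $i_*\sP(Y)\simeq i_*\sP(Y')$.

{\sl Property} (b). Clearly $i_*\sP(\emptyset)\simeq\ast$. Given $U$, $V$ and $Y$ as in (b), it suffices by Proposition~\ref{prop:sheaf} to show that
\[
i^*U\sqcup_{i^*(U\times_YV)}i^*V\longrightarrow i^*Y
\]
becomes an equivalence after $\tau$-sheafification. This can be checked after base change to each $X\in\Aff$ over $Y$, and then $\tau$-locally on $X$. By Lemma~\ref{lem:Luna}, we may assume that $X\to Y$ factors through $U$ or through $V$. In the first case, the base change is already an equivalence. In the second case, $V\times_YX=X\sqcup V'$ with $V'$ lying over $U$. The assertion follows because $i^*$ takes disjoint unions to coproducts of $\tau$-sheaves.

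Thus $i_*\sP\in\sH^G(S)$. The map $P\to\Sing P$ is an $\A^1$-equivalence, and $\Sing P\to i_*\sP$ is an equivalence on $\Aff$. So it remains to show that $i_!i^*P'\to P'$ is a motivic equivalence for every presheaf $P'$. Both sides preserve colimits, so we may take $P'=Y\in\Sm$. Choose a $G$-affine bundle $\wt Y\to Y$ with $\wt Y$ affine. As above, $\wt Y=i_!i^*\wt Y\to i_!i^*Y$ is a colimit of vector bundle projections. Both this map and $\wt Y\to Y$ are motivic equivalences, and hence so is $i_!i^*Y\to Y$. This proves (2).

By (2) and Lemma~\ref{lem:models}, we have
\[
[X,\Gr^G_n]_{\sH^G(S)}=\pi_0\Sing\Vect^G_n(X)=\pi_0\Sing I_n(X).
\]
The middle term is the set of bundles modulo the equivalence relation generated by concordance. Suppose that two bundles have the same class. Then they are the images of idempotents which lie in one component of $\Sing I_n(W)(X)$, for some $W$. By Corollary~\ref{cor:trans}, these idempotents are joined by a single homotopy, and its image is a concordance. This proves (1). \qed

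Corollary~\ref{cor:trivial} is the case $G=1$ and $S=\Spec(R)$.

\subsection{Some consequences}
The first statement below determines the role of the equivariant Bass--Quillen question of \cite{KR} in Question~\ref{ques:main}. The other two carry information from motivic homotopy theory back to algebraic bundles.

\begin{cor}\label{cor:final}
Let $X\in\Aff$.
\begin{enumerate}
\item The map from isomorphism classes of rank $n$ $G$-vector bundles on $X\times\A^m$ to $[X\times\A^m,\Gr^G_n]_{\sH^G(S)}$ is always surjective. It is bijective for all $m$ if and only if, for all $m$, every such bundle is extended from $X$.
\item A morphism $X\to Y$ in $\Aff$ which is an equivalence in $\sH^G(S)$ induces a bijection on concordance classes of $G$-vector bundles of rank $n$.
\item Let $W$ be a representation of rank $r\le n$. A $G$-vector bundle of rank $n$ on $X$ is concordant to one of the form $E'\oplus W_X$ if and only if its classifying map lifts in $\sH^G(S)$ along $(-)\oplus W:\Vect^G_{n-r}\to\Vect^G_n$.
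\end{enumerate}
\end{cor}
\begin{proof}
Parts (2) and (3), and the surjectivity in (1), are immediate from Theorem~\ref{thm:main}. If the maps in (1) are bijective, then all the bundles are extended, since the targets do not depend on $m$. Conversely, if every rank $n$ bundle on $X\times\A^{m+1}$ is extended from $X$, then concordant rank $n$ bundles on $X\times\A^m$ are isomorphic.
\end{proof}

\end{document}
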